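\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\renewcommand\thesubsection{\arabic{subsection}}

\title[Character sums for elliptic sequences]{Character Sums\\
for Elliptic Sequences\,:\\ any order, any shift}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shparlinski and Stange showed that the quadratic character of $\F_q$
cancels along the values $\Psi_n(P)$ of the division polynomials. They
asked for the same for multiplicative characters of arbitrary order, and
for additive characters. Bhakta and Shparlinski later asked for the
analogue of Chowla's conjecture. We show that every nontrivial
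multiplicative character cancels, as does every correlation of such
characters at incongruent shifts, once the length of the sum and the order
of $P$ are large compared to $\sqrt q$. For characters of bounded order we
obtain the bound $O(\sqrt q\log q)$. For additive characters we save a
power of $q$ on intervals of length $q^{1+\varepsilon}$, provided that the
period of the sequence is long enough.
\end{abstract}

\maketitle

\subsection{The sums of Shparlinski and Stange}
In \cite{SS}, Shparlinski and Stange take an elliptic curve $E$ over $\F_q$
and a point $P\in E(\F_q)$ of order $r\ge3$, and study the values
$W_n=\Psi_n(P)$ of the division polynomials. These form an elliptic
divisibility sequence in the sense of Ward \cite{Wa}. In response to a
cryptographic question of Lauter and Stange \cite{LS}, they prove for the
quadratic character $\chi$, and $N\le 2r$, that
\begin{equation}\label{eq:SS}
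\sum_{n=1}^N\chi(W_n)\ll r^{5/6}q^{1/12}(\log q)^{4/3}.
\end{equation}
The difficulty is that $W_n$ is not in general a function of the point
$nP$, so that Weil's bound does not apply to it. Their remedy is the
composition law
\begin{equation}\label{eq:composition}
W_{\ell n}=\Psi_\ell(nP)\,W_n^{\ell^2}\qquad(nP\ne O),
\end{equation}
used for those $\ell$ with $\ell^2\equiv1$ modulo the order of $\chi$. This
works for any fixed order; see also \cite{BS} and \cite{Bh}. But
$\Psi_\ell$ has about $\ell^2$ zeros, and for a character of order $q-1$
the method gives nothing. Accordingly, \cite{SS} leaves it as an open
question to find nontrivial estimates for arbitrary multiplicative
characters, and as another to find them for additive characters.

We show below that, for $N\le r$, the sum in \eqref{eq:SS} is
$O(N^{1/2}q^{1/4})$ for \emph{every} nontrivial $\chi$
(Theorem~\ref{th:single}), and is $O(\sqrt q\log q)$ if $\chi$ has bounded
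order (Theorem~\ref{th:small}). When $r$ is near $q$, the exponent $11/12$
in \eqref{eq:SS} thus becomes $3/4$ and $1/2$ respectively. Additive
characters see the full period of $(W_n)$, which may be near $q^2$. When it
is, we obtain cancellation on all intervals of length $q^{1+\varepsilon}$
(Theorem~\ref{th:additive}). Over a prime field $\F_p$, the sum over a
period cancels whenever that period exceeds $p^{1+\varepsilon}$
(Theorem~\ref{th:prime}).

\subsection{Correlations}
Bhakta and Shparlinski \cite[Question~1.1]{BS} ask when
\begin{equation}\label{eq:chowla}
\sum_{n=1}^N\chi(W_n)\chi(W_{n+j})=o(N).
\end{equation}
In view of \eqref{eq:composition} they regard this as an elliptic analogue
of Chowla's conjecture on the Liouville function, and they describe it as
widely open. They estimate these sums, and those with more shifts, on
average over the shifts, with constants depending on the order of $\chi$.
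Theorems~\ref{th:correlation} and~\ref{th:small} deal with each choice of
shifts individually. We deduce in \S\ref{ss:chowla} that \eqref{eq:chowla}
holds for nontrivial $\chi$ whenever $\min(N,r)/\sqrt q\to\infty$, except
in one explicit case where all the nonzero terms are equal.

Throughout, $I$ is an interval of $N$ consecutive integers,
$e(x)=\exp(2\pi ix)$, $\tau$ is the divisor function, and $\chi(0)=0$.
Implied constants are absolute unless a subscript says otherwise. The
characteristic of $\F_q$ is arbitrary.

\subsection{Translated sequences}
It costs nothing to allow a translation. Let $E$ be given by a Weierstrass
equation, let $M\in E(\F_q)$, and put
$$
x_m=x(mP),\qquad z_h=x(M+hP).
$$
If $M=O$, set $A_n=W_n$. If $M$ is not a multiple of $P$, choose $A_0$ and
$A_1$ in $\F_q^*$ and define $(A_n)$, for all $n\in\Z$, by
\begin{equation}\label{eq:definition}
A_{n-1}A_{n+1}=(x_1-z_n)A_n^2\,;
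\end{equation}
the factor $x_1-z_n$ is then finite and nonzero. In either case we call
$(A_n)$ an \emph{elliptic sequence}. It satisfies a Somos~$4$ recurrence,
and $A_n=0$ exactly when $M+nP=O$.

We rely on the following identity. For $M=O$ it is classical. For
translated sequences it is the even case of the theorem of van der Poorten
and Swart \cite{vdPS}. We include a verification, because over a finite
field some terms may vanish.

\begin{proposition}\label{pr:basic}
If $A_hW_m\ne0$, then
\begin{equation}\label{eq:basic}
A_{h-m}A_{h+m}=A_h^2\,W_m^2\,(x_m-z_h).
\end{equation}
\end{proposition}

\begin{proof}
For $M=O$, combine the formulas \cite[Exercise~3.7]{AEC}
$$
W_{h-m}W_{h+m}=W_m^2W_{h-1}W_{h+1}-W_h^2W_{m-1}W_{m+1},\qquad
x_n=x_1-\frac{W_{n-1}W_{n+1}}{W_n^2}\,.
$$
Otherwise we may suppose that $m\ge1$. On telescoping
\eqref{eq:definition}, the claim becomes the case $X=M+hP$ of
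\begin{equation}\label{eq:generic}
\prod_{|i|<m}\bigl(x(P)-x(X+iP)\bigr)^{m-|i|}
=\Psi_m(P)^2\bigl(x(mP)-x(X)\bigr).
\end{equation}
Over $\C$, let $X$ and $P$ have parameters $u$ and $v$. Since
$\wp(v)-\wp(u)=\sigma(u+v)\sigma(u-v)/\sigma(u)^2\sigma(v)^2$, both sides
equal $\sigma(u+mv)\sigma(u-mv)/\sigma(u)^2\sigma(v)^{2m^2}$. Now let
$\mathcal E$ be the universal Weierstrass curve over
$\Z[a_1,\dots,a_6,\Delta^{-1}]$. Both sides of \eqref{eq:generic} are
regular on the open part of the fibre square of $\mathcal E$ where none of
$P$, $mP$ and the $X+iP$ is $O$. That scheme is integral, with function
field of characteristic zero. So \eqref{eq:generic} holds on it
identically, and hence over every field.
\end{proof}

A first consequence is that an elliptic sequence seldom agrees with a shift
of itself. The count is the usual one for Sidon sets.

\begin{corollary}\label{co:sidon}
If $r\nmid j$, then among any $r$ consecutive integers $n$ at most
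$2\sqrt r+10$ satisfy $A_{n+j}=A_n\ne0$.
\end{corollary}

\begin{proof}
Suppose that there are $Z$ such integers. They form at least $Z^2/4-Z/2$
pairs of equal parity, each of the shape $h-m$, $h+m$ with $0<m<r/2$. Call
$h$ exceptional if $A_h=0$, or $A_{h+j}=0$, or $z_h=z_{h+j}$. The last
condition says that $2M+(2h+j)P=O$, and holds for at most two classes $h$
modulo $r$. So at most four midpoints are exceptional, and each belongs to
at most $Z/2$ pairs. At any other midpoint, \eqref{eq:basic} gives
$$
A_h^2(x_m-z_h)=A_{h+j}^2(x_m-z_{h+j}).
$$
This equation has at most one solution $x_m$, and $x_m$ determines $m$.
Hence $Z^2/4-Z/2\le r+2Z$, which gives the claim.
\end{proof}

\subsection{Periods}\label{ss:periods}
There are elements $a$, $b_1$, $b_2$, $\dots$ of $\F_q^*$ such that
\begin{equation}\label{eq:period}
A_{n+jr}=b_j\,a^{jn}A_n\qquad(n\ge0,\ j\ge1).
\end{equation}
For a translated sequence, \eqref{eq:definition} shows that $A_{n+r}/A_n$
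is a geometric progression, and one iterates. For $(W_n)$ this is Ward's
symmetry theorem, see \cite{Wa} and \cite[Theorem~8]{Si}, and there
$b_j=b^{j^2}$ for some $b\in\F_q^*$. We write $t$ for the multiplicative
order of $a$.

In the case of $(W_n)$, comparing $j=2$ with two uses of $j=1$ gives
$b^2=a^r$. Thus $2rt$ is a period. Conversely, the zeros force any period
to be of the form $jr$, and the cases $n=1$ and $n=2$ of \eqref{eq:period}
then give $a^j=1$. So the least period $T$ of $(W_n)_{n\ge0}$ is $rt$ or
$2rt$. Note that $t<q$, and that $r\le3q$ by Hasse's bound.

\subsection{Three quoted bounds}
First, if $c_1,\dots,c_s\in\F_q$ are distinct and the multiplicative
characters $\chi_1,\dots,\chi_s$ are not all trivial, then Weil's theorem
\cite{We} gives
\begin{equation}\label{eq:weil1}
\Bigl|\sum_{x\in\F_q\setminus\{c_1,\dots,c_s\}}
\chi_1(x-c_1)\cdots\chi_s(x-c_s)\Bigr|\le s\sqrt q\,.
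\end{equation}

Second, let $\eta$ be a multiplicative character of order $d$. Let
$f\in\F_q(E)$ have $s$ distinct zeros and poles over $\overline\F_q$, at
least one of them of multiplicity not divisible by $d$. Then, for every
character $\omega$ of the group $E(\F_q)$,
\begin{equation}\label{eq:weil2}
\Bigl|\sum_{X\in E(\F_q),\ f(X)\ne0,\infty}
\omega(X)\,\eta\bigl(f(X)\bigr)\Bigr|\le s\sqrt q\,.
\end{equation}
This is Weil's theorem on $E$; see \cite{De} or \cite{Pe}.\footnote{The
summand is the trace function of a tame sheaf of rank one on $E$ less $s$
points. The factor belonging to $\omega$ is unramified and the factor
belonging to $\eta\circ f$ is not. So the sheaf is geometrically
nontrivial, and its only compactly supported cohomology is $H^1_c$, of
dimension $s$.}

Third, and only in Theorem~\ref{th:prime}, we use a result of Bourgain
\cite{Bo}. For each $\varepsilon>0$ there is a $\gamma>0$ with this
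property. If $p$ is prime, and $\theta_1$, $\theta_2$ and
$\theta_1/\theta_2$ all have order greater than $p^\varepsilon$ in
$\F_p^*$, then for $u>p^\varepsilon$ and all $c_1,c_2\in\F_p^*$
\begin{equation}\label{eq:bourgain}
\sum_{n=1}^u e\bigl((c_1\theta_1^n+c_2\theta_2^n)/p\bigr)
\ll_\varepsilon up^{-\gamma}.
\end{equation}

\subsection{Squares and midpoints}
Our plan is to square the sum, without conjugating, and to index each pair
of terms by its midpoint $h$ and half-gap $m$. By \eqref{eq:basic}, the
factors which are not functions of a point of $E$ then depend on $h$ alone
or on $m$ alone. They are merely weights in a bilinear form, and so the
order of the character plays no part.

The next lemma deals with the ranges of summation. Its induction on the
length is a device of Friedlander and Iwaniec \cite{FI}.

\begin{lemma}\label{le:square}
Let $F\colon\Z\to\C$, let $B>0$ and let $\theta\ge\frac12$. Suppose that
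\begin{equation}\label{eq:bilinear}
\Bigl|\sum_{h\in\mathcal H}\sum_{m\in\mathcal M}
F(h-m)F(h+m)\,e(\xi h+\xi'm)\Bigr|\le B^2N^{2\theta}
\end{equation}
for all $N\le r$, all intervals $\mathcal H$ and $\mathcal M$ of at most
$2N$ integers, and all real $\xi$ and $\xi'$. Then
$|\sum_{n\in I}F(n)|\le16BN^\theta$ for $N\le r$.
\end{lemma}

\begin{proof}
We use induction on $N$, the empty sum being trivial. Put
$L=\lceil N/16\rceil$, and let $w$ be the mean of the indicator functions
of the intervals $I+l$, $0\le l<L$. The sums of $F$ over $I$ and over $I+l$
differ by two sums of length $l<N/16$. By induction each of those is at
most $4BN^\theta$ in absolute value. So it suffices to prove that
$|\sum w(n)F(n)|\le8BN^\theta$.

We have $w(n)=\int_0^1\widehat w(\xi)e(\xi n)\,d\xi$, where
$$
\widehat w(\xi)=\frac1L\sum_{n\in I}e(-\xi n)\sum_{0\le l<L}e(-\xi l).
$$
Cauchy's inequality and Parseval's identity give
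$\int_0^1|\widehat w|\le\sqrt{N/L}\le4$. The same bound holds for the
transforms of $w_\pm(n)=\frac12\bigl(1\pm(-1)^n\bigr)w(n)$. Each of $w_\pm$
is supported on integers of one parity, so
$$
\Bigl(\sum_n w_\pm(n)F(n)\Bigr)^2
=\sum_{h}\sum_{m}w_\pm(h-m)\,w_\pm(h+m)\,F(h-m)F(h+m).
$$
Since $w$ is supported on $N+L-1<2N$ consecutive integers, we may confine
$h$ and $m$ to intervals of at most $2N$ integers. Now insert the two
Fourier integrals and apply \eqref{eq:bilinear}. The right side is then at
most $16B^2N^{2\theta}$ in absolute value, and $w=w_++w_-$ gives the claim.
\end{proof}

\begin{theorem}\label{th:single}
Let $(A_n)$ be an elliptic sequence and let $\chi$ be any nontrivial
multiplicative character of $\F_q$. For $N\le r$ and all real $\alpha$ and
$\beta$,
$$
\Bigl|\sum_{n\in I}\chi(A_n)\,e(\alpha n^2+\beta n)\Bigr|
\le64\,N^{1/2}q^{1/4}.
$$
\end{theorem}

\begin{proof}
Let $F(n)$ be the summand and consider the double sum in
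\eqref{eq:bilinear}. At most two $h$ have $A_h=0$, and at most two $m$ have
$W_m=0$. Together they contribute at most $8N$. By \eqref{eq:basic} and
$(h-m)^2+(h+m)^2=2h^2+2m^2$, every other term has the form
$$
u_m\,v_h\,\chi(x_m-z_h),\qquad |u_m|=|v_h|=1.
$$
An element of $\F_q$ occurs at most four times as an $x_m$, and at most
four times as a $z_h$. These terms therefore add up to
$\sum_{x,z\in\F_q}U_xV_z\,\chi(x-z)$, where $\sum|U_x|^2\le8N$ and
$\sum|V_z|^2\le8N$.

We now use Vinogradov's classical argument. The sum
$\sum_x\chi(x-z)\overline\chi(x-z')$ is $q-1$ if $z=z'$, and is $-1$
otherwise. Hence
$$
\sum_x\Bigl|\sum_zV_z\,\chi(x-z)\Bigr|^2
=q\sum_z|V_z|^2-\Bigl|\sum_zV_z\Bigr|^2\le8Nq\,.
$$
By Cauchy's inequality the whole double sum is at most
$8N\sqrt q+8N\le16N\sqrt q$. Apply Lemma~\ref{le:square} with
$\theta=\frac12$ and $B=4q^{1/4}$.
\end{proof}

Shifting the sequence moves the midpoint but not the half-gap. So several
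shifts may be treated at once, all with the same variable $x_m$.

\begin{theorem}\label{th:correlation}
Let $\chi_1,\dots,\chi_k$ be any nontrivial multiplicative characters, and
let $j_1,\dots,j_k$ be integers distinct modulo $r$. For $N\le r$ and all
real $\alpha$ and $\beta$,
$$
\sum_{n\in I}\chi_1(A_{n+j_1})\cdots\chi_k(A_{n+j_k})\,
e(\alpha n^2+\beta n)\ll k^{1/4}N^{3/4}q^{1/8}.
$$
\end{theorem}

\begin{proof}
Let $F(n)$ be the summand. By Lemma~\ref{le:square}, with
$\theta=\frac34$, it suffices to show that the double sum in
\eqref{eq:bilinear} is $O(k^{1/2}N^{3/2}q^{1/4})$. That is trivial if
$N<k\sqrt q$, so suppose that $N\ge k\sqrt q$.

Discard the $m$ divisible by $r$. Discard also those $h$ for which some
$A_{h+j_i}$ vanishes, or for which $z_{h+j_1}=z_{h+j_i}$ for some $i\ge2$.
The latter condition means that $2M+(2h+j_1+j_i)P=O$, so we have discarded
at most $3k$ classes $h$ modulo $r$. The cost is $O(kN)$, which is
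acceptable. By \eqref{eq:basic}, what remains is
$$
\Sigma=\sum_m\sum_hu_m\,v_h\,K_h(x_m),\qquad
K_h(x)=\prod_{i=1}^k\chi_i(x-z_{h+j_i}),
$$
with $|u_m|=|v_h|=1$. Each $x\in\F_q$ is an $x_m$ at most four times, so
Cauchy's inequality gives
$$
|\Sigma|^2\le8N\sum_{h,h'}
\Bigl|\sum_{x\in\F_q}K_h(x)\overline{K_{h'}(x)}\Bigr|.
$$
Given $h$, at most $4k$ values of $h'$ have $z_{h'+j_i}=z_{h+j_1}$ for some
$i$. For those we bound the inner sum by $q$. For every other $h'$, the
only character evaluated at $x-z_{h+j_1}$ is $\chi_1$, and so
\eqref{eq:weil1} bounds the inner sum by $2k\sqrt q$. Thus
$|\Sigma|^2\ll kN^2q+kN^3\sqrt q\ll kN^3\sqrt q$, as required.
\end{proof}

\subsection{Characters of small order}
If $\chi^d$ is trivial, we can make the weights disappear altogether, by
multiplying together $d-1$ instances of \eqref{eq:basic}.

\begin{theorem}\label{th:small}
Let the $\chi_i$ and $j_i$ be as in Theorem~\ref{th:correlation}, and
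suppose that the order of each $\chi_i$ divides $d$, where $d\mid q-1$. For
$N\le dr$ and all real $\beta$,
$$
\sum_{n\in I}\chi_1(A_{n+j_1})\cdots\chi_k(A_{n+j_k})\,e(\beta n)
\ll kd^3\sqrt q\,\log q\,.
$$
\end{theorem}

\begin{proof}
For a point $Y\ne O$ of $E(\F_q)$, consider the rational function
$$
G_Y(X)=\prod_{l=1}^{d-1}\bigl(x(X)-x(Y+lX)\bigr)^{d-l}.
$$
Let $D_l$ be the pull-back of the divisor $(O)$ under $X\mapsto Y+lX$, so
that $D_0=0$. On $E\times E$, the function $x(X)-x(X')$ has simple zeros
along $X'=\pm X$ and double poles along $X=O$ and $X'=O$. Therefore
$x(X)-x(Y+lX)$ has divisor $D_{l-1}-2D_l+D_{l+1}-2(O)$. Summing, we find
\begin{equation}\label{eq:divisor}
\operatorname{div}G_Y=D_d-dD_1-d(d-1)(O).
\end{equation}
As $d$ is prime to $q$, the divisor $D_d$ consists of the $d^2$ distinct
solutions of $dX=-Y$.

Take $Y=M+hP$. Suppose that $mP\ne O$, and that $Y+lmP\ne O$ for
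$0\le l\le d$. Then \eqref{eq:basic} gives, for $0<l<d$,
$$
\frac{A_{h+(l-1)m}A_{h+(l+1)m}}{A_{h+lm}^2}
=W_m^2\bigl(x(mP)-x(Y+lmP)\bigr).
$$
Raise this to the power $d-l$ and multiply over $l$. The left side
telescopes, and we obtain
\begin{equation}\label{eq:power}
A_{h+dm}=A_h\,G_Y(mP)\,\bigl(A_{h+m}W_m^{d-1}/A_h\bigr)^d.
\end{equation}

We may suppose that $r>kd$, since otherwise $N\le kd^2$. Every class
modulo $d$ then meets more than $k$ classes modulo $r$. So it contains an
integer $c$ for which the points $Y_i=M+(c+j_i)P$ all differ from $O$. It
suffices to show that the terms with $n=c+dm$ contribute
$O(kd^2\sqrt q\log q)$. Here $m$ runs through an interval of at most $r$
integers.

Write $\chi_i=\eta^{\kappa_i}$, with $\eta$ of order $d$ and
$0<\kappa_i<d$. Put $f=\prod_iG_{Y_i}^{\kappa_i}$ and
$g(m)=\eta(f(mP))$, with $g(m)=0$ if $mP$ is a zero or pole of $f$. The
conditions for \eqref{eq:power}, with $h=c+j_i$, exclude in all
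$O(kd^2)$ classes $m$ modulo $r$. For every other $m$,
$$
\prod_{i=1}^k\chi_i(A_{c+dm+j_i})=g(m)\prod_{i=1}^k\chi_i(A_{c+j_i}).
$$
By \eqref{eq:divisor}, $f$ has $s\le k(d^2+1)+1$ distinct zeros and poles.
Because the $Y_i$ are distinct, its multiplicity at a solution of
$dX=-Y_1$ is congruent to $\kappa_1$ modulo $d$. So \eqref{eq:weil2}
applies. Average it over the characters $\omega$ with $\omega(P)=e(u/r)$.
That removes the points which are not multiples of $P$, and leaves
$$
\Bigl|\sum_{m\bmod r}g(m)\,e(um/r)\Bigr|\le s\sqrt q\qquad(u\in\Z).
$$
Finally, expand $g$ in its Fourier series modulo $r$ and sum the resulting
geometric progressions, as in \cite[\S12.2]{IK}. The sum of
$g(m)e(\beta dm)$ over our interval is then $O(s\sqrt q\log r)$, as
required.
\end{proof}

\subsection{Additive characters}
Let $\psi$ be a nontrivial additive character of $\F_q$. Here
\eqref{eq:basic} enters by way of Corollary~\ref{co:sidon}. We shift by
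multiples of $r$ and apply H\"older's inequality, in the manner of Burgess
\cite{Bu}.

\begin{theorem}\label{th:additive}
Let $(A_n)$ be an elliptic sequence, let $t$ be as in \S\ref{ss:periods},
and let $I$ consist of positive integers. For every integer $\nu\ge1$,
$$
\sum_{n\in I}\psi(A_n)\ll_\nu
N\,t^{1/(2\nu^2)}\Bigl(\frac qN+\frac q{t\sqrt r}\Bigr)^{1/(2\nu)}.
$$
In particular, if $N$ and $t\sqrt r$ both exceed $q^{1+\varepsilon}$, then
the sum is $O_\varepsilon(Nq^{-\delta})$ for some
$\delta=\delta(\varepsilon)>0$.
\end{theorem}

\begin{proof}
Put $\Lambda=t^{1/\nu}\bigl(q/N+q/(t\sqrt r)\bigr)$. We are to prove the
bound $N\Lambda^{1/(2\nu)}$, and may suppose that $\Lambda\le1$. Then
$N\ge q$, so that $N>t$ and $N\ge r/3$. Set $J=\lceil t^{1/\nu}\rceil$ and
$$
U(\lambda,v)=\sum_{j=1}^J\psi(\lambda b_jv^j).
$$
For $\lambda\in\F_q^*$, and $v$ in the group $\langle a\rangle$, let
$\rho(\lambda,v)$ count the $n\in I$ with $A_n=\lambda$ and $a^n=v$.
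Replace $n$ by $n+jr$, average over $1\le j\le J$, and use
\eqref{eq:period}. Allowing for the ends of the interval and for the zero
terms, we find
\begin{equation}\label{eq:shift}
\Bigl|\sum_{n\in I}\psi(A_n)\Bigr|
\le\frac1J\sum_{\lambda,v}\rho(\lambda,v)\,|U(\lambda,v)|+O(Jr+N/r).
\end{equation}
The error is $O(N\Lambda)$, since $Jr\ll t^{1/\nu}q$ and
$\Lambda\ge1/\sqrt r$. As $\sum\rho\le N$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum\rho\,|U|\le N^{1-1/\nu}\Bigl(\sum\rho^2\Bigr)^{1/(2\nu)}
\Bigl(\sum|U|^{2\nu}\Bigr)^{1/(2\nu)}.
\end{equation}

Extend the last sum to all $\lambda\in\F_q$. It becomes $q$ times the
number of solutions of
$$
b_{j_1}v^{j_1}+\dots+b_{j_\nu}v^{j_\nu}
=b_{j_{\nu+1}}v^{j_{\nu+1}}+\dots+b_{j_{2\nu}}v^{j_{2\nu}}
$$
with $v\in\langle a\rangle$ and $1\le j_i\le J$. If some value occurs just
once among the $j_i$, this is a nontrivial polynomial equation for $v$,
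with at most $J$ roots. The other tuples take at most $\nu$ distinct
values, so there are $O_\nu(J^\nu)$ of them. Since $t\le J^\nu$, we obtain
\begin{equation}\label{eq:moment}
\sum|U|^{2\nu}\ll_\nu q\,(J^{2\nu+1}+tJ^\nu)\ll qJ^{2\nu+1}.
\end{equation}

Next, $\sum\rho^2\le N+2\sum_lC_l$, where $l$ runs through the positive
multiples of $t$ below $N$, and $C_l$ counts the $n\in I$ with
$A_{n+l}=A_n\ne0$. If $r\nmid l$, then $C_l\ll N/\sqrt r$ by
Corollary~\ref{co:sidon}. Such $l$ contribute $O(N^2/(t\sqrt r))$.

The other $l$ are $l=jr$, where $j=it/g$ with $g=\gcd(r,t)$ and
$1\le i<Ng/(rt)$. By \eqref{eq:period}, the $n$ counted by $C_l$ satisfy
$a^{jn}=b_j^{-1}$. They therefore lie in at most
$\gcd(j,t)=(t/g)\gcd(i,g)$ classes modulo $t$, and so
$C_l\le2N\gcd(i,g)/g$. Now $\sum_{i\le y}\gcd(i,g)\le y\,\tau(g)$, and
$\tau(g)\le2\sqrt r$. Hence these $l$ contribute at most
$4N^2/(t\sqrt r)$. Altogether,
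\begin{equation}\label{eq:collisions}
\sum\rho^2\ll N+N^2/(t\sqrt r).
\end{equation}

By \eqref{eq:holder}, \eqref{eq:moment} and \eqref{eq:collisions}, the main
term in \eqref{eq:shift} is $O_\nu(N\Lambda^{1/(2\nu)})$. For the final
assertion take $\nu\ge2/\varepsilon$.
\end{proof}

For a full period of $(W_n)$ over a prime field, much less need be assumed.
Here we return to the dilations \eqref{eq:composition} of \cite{SS}. We
keep the factor $W_n^{\ell^2}$ and let $W_n$ run over a coset, much as
Friedlander, Hansen and Shparlinski \cite{FHS} treat sums with
$\theta^{n^2}$.

\begin{theorem}\label{th:prime}
For each $\varepsilon>0$ there is a $\delta>0$ such that, if $q=p$ is prime
and $\min(r,t)\ge p^\varepsilon$, then
$$
\sum_{n=1}^T\psi(W_n)\ll_\varepsilon Tp^{-\delta}.
$$
In particular, a bound of this form holds whenever
$T\ge p^{1+\varepsilon}$.
\end{theorem}

\begin{proof}
We may suppose that $p$ is large. Since $b^2=a^r$, the group $H$ generated
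by $a$ and $b$ has order $u=t$ or $2t$. Then $R=ru$ is a period, and it
suffices to prove the bound with $R$ in place of $T$. The terms with
$r\mid n$ contribute $R/r$. Let $S$ be the sum of the others.

Consider the primes $\ell\le p^{\varepsilon/4}$ not dividing $R$. Their
number $L$ is at least $p^{\varepsilon/5}$. Replacing $n$ by $\ell n$ does
not change $S$. So \eqref{eq:composition} gives
$$
L\,|S|\le\sum_{Q,\lambda}\rho(Q,\lambda)\,|V(Q,\lambda)|,\qquad
V(Q,\lambda)=\sum_\ell\psi\bigl(\Psi_\ell(Q)\lambda^{\ell^2}\bigr).
$$
Here $Q$ runs through the nonzero multiples of $P$, and $\rho(Q,\lambda)$
counts the $n$ in $[1,R]$ with $nP=Q$ and $W_n=\lambda$. By
\eqref{eq:period}, the $\lambda$ occurring with a given $Q$ lie in one
coset $\lambda_QH$. Also by \eqref{eq:period}, $\sum\rho^2$ is at most the
number of pairs $n\le R$, $j\le u$ with $a^{jn}b^{j^2}=1$. Thus
$$
\sum\rho^2\le\frac Rt\sum_{j=1}^u\gcd(j,t)\le2R\,\tau(t).
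$$

Let $\theta$ generate $H$. Each $\theta^{\ell^2}$ has order $u$, and for
$\ell\ne\ell'$ the order of $\theta^{\ell^2-\ell'^2}$ exceeds
$p^{\varepsilon/2}$. Moreover $\Psi_\ell(Q)\ne0$, because $\ell\nmid r$.
So, on expanding the square, \eqref{eq:bourgain} with $\varepsilon/2$ in
place of $\varepsilon$ yields
$$
\sum_{\lambda\in\lambda_QH}|V(Q,\lambda)|^2
\ll_\varepsilon Lu+L^2up^{-\gamma}.
$$
Summing over $Q$ and using Cauchy's inequality, we obtain
$|S|^2\ll_\varepsilon R^2\tau(t)(L^{-1}+p^{-\gamma})$. This suffices, as
$\tau(t)=p^{o(1)}$. Finally, $T\le2rt$ shows that $T\ge p^{1+\varepsilon}$
forces $\min(r,t)\ge p^\varepsilon/6$.
\end{proof}

\subsection{Comments}
\subsubsection{}\label{ss:chowla}
We can now answer the question of \cite{BS}. \emph{Let $\chi$ be
nontrivial, let $j\ge1$, and suppose that $\min(N,r)/\sqrt q\to\infty$.
Then \eqref{eq:chowla} holds, uniformly in $\chi$ and $j$, unless $\chi$ is
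quadratic, $r\mid j$ and $\chi(a)^{j/r}=1$. In that case it fails.}

Indeed, if $r\nmid j$, cut the range into blocks of length at most $r$ and
apply Theorem~\ref{th:correlation}. If $j=ir$, then by \eqref{eq:period}
the summand is $\chi(b_i)\chi(a)^{in}\chi(W_n)^2$. When $\chi^2$ is
nontrivial, Theorem~\ref{th:single} applies to each block. When $\chi$ is
quadratic, the summand is $\chi(b_i)\chi(a)^{in}$ for all $n$ not divisible
by $r$. It is then alternating or constant, according as $\chi(a)^i$ is
$-1$ or $1$.

\subsubsection{}
Uniformity in $\chi$ is what one needs to detect primitive roots. On
$\F_q^*$ their indicator function is
$$
\frac{\varphi(q-1)}{q-1}\sum_{d\mid q-1}\frac{\mu(d)}{\varphi(d)}
\sum_{\chi\text{ of order }d}\chi\,.
$$
So, by Theorem~\ref{th:single}, the number of primitive roots among
$N\le r$ consecutive terms of an elliptic sequence is
$$
\frac{\varphi(q-1)}{q-1}
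\Bigl(N+O\bigl(\tau(q-1)N^{1/2}q^{1/4}\bigr)\Bigr).
$$
Thus they occur in the expected proportion as soon as
$r\ge N\ge q^{1/2+\varepsilon}$.

\subsubsection{}
Let $\eta$ have order $d$, and let $j_1,\dots,j_k$ be distinct modulo $r$.
Theorem~\ref{th:small} and orthogonality show that, for $N\le dr$, the
vector $\bigl(\eta(A_{n+j_1}),\dots,\eta(A_{n+j_k})\bigr)$ equals any given
vector of $d$th roots of unity for
$$
N/d^k+O(kd^3\sqrt q\,\log q)
$$
of the integers $n\in I$.

For an example, take Somos's sequence $1$, $1$, $1$, $1$, $2$, $3$, $7$,
$23$, $\dots$. Its terms are $(-1)^nW_{2n-3}$, $n\ge0$, for the point
$(0,0)$ on $y^2+y=x^3-x$. Let $r$ be the order of that point modulo a prime
$p\ne2,37$. The factor $e(\beta n)$ in Theorem~\ref{th:small} lets us
select odd indices and absorb the sign. So each pattern of $k$ consecutive
Legendre symbols begins at $N/2^k+O(k\sqrt p\log p)$ of any $N\le r$
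consecutive places in Somos's sequence.

\subsubsection{}
The parameter $t$ depends on the equation of $E$, and is often large. The
substitution $(x,y)\mapsto(v^2x,v^3y)$ multiplies $W_n$ by $v^{n^2-1}$, and
hence multiplies $a$ by $v^{2r}$. If $r$ is prime to $q-1$, then $av^{2r}$
runs through a coset of the squares, and so $t>q^{1-\varepsilon}$ for all
but $o(q)$ values of $v$. For those equations the condition
$t\sqrt r>q^{1+\varepsilon}$ of Theorem~\ref{th:additive} holds as soon as
$r\ge q^{4\varepsilon}$.

\subsubsection{}
The threshold $\sqrt q$ cannot be lowered for finite fields in general. Let
$q=p^2$ with $p$ an odd prime. By Deuring's theorem there is a curve over
$\F_p$ with exactly $p$ points; take $P$ of order $r=p$ on it. Every $W_n$
lies in $\F_p$, and the quadratic character of $\F_q$ is trivial on
$\F_p^*$. The sum in Theorem~\ref{th:single} over $1\le n<r$, with
$\alpha=\beta=0$, is then $p-1$. So that theorem is sharp here, up to the
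constant. Theorem~\ref{th:small}, for fixed $k$ and $d$, is sharp up to the
logarithm when $N\gg q$, by Parseval's identity in $\beta$.

In the same example we may rescale over $\F_p$ to make $t\ge(p-1)/2$, so
that $T\gg q$. Yet an additive character trivial on $\F_p$ does not cancel
at all. Thus, over a general field, a period of size about $q$ does not
ensure additive cancellation.

Prime fields have no such obstruction, and there one expects more than we
have proved. We obtain nothing for multiplicative sums shorter than
$\sqrt p$, nor for additive sums over a single run of $r$ terms.

\begin{thebibliography}{99}

\bibitem{Bh} S. Bhakta, \emph{Character sums of division polynomials
twisted by multiplicative functions}, arXiv:2508.03988.

\bibitem{BS} S. Bhakta and I. E. Shparlinski, \emph{On the correlations
between character sums of division polynomials under shifts},
arXiv:2507.09271.

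\bibitem{Bo} J. Bourgain, \emph{Mordell's exponential sum estimate
revisited}, J. Amer. Math. Soc. \textbf{18} (2005), 477--499.

\bibitem{Bu} D. A. Burgess, \emph{On character sums and primitive roots},
Proc. London Math. Soc. (3) \textbf{12} (1962), 179--192.

\bibitem{De} P. Deligne, \emph{Applications de la formule des traces aux
sommes trigonom\'etriques}, in Cohomologie \'etale (SGA $4\frac12$),
Lecture Notes in Math. 569, Springer, 1977, 168--232.

\bibitem{FHS} J. B. Friedlander, J. Hansen and I. E. Shparlinski,
\emph{Character sums with exponential functions}, Mathematika \textbf{47}
(2000), 75--85.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Estimates for
character sums}, Proc. Amer. Math. Soc. \textbf{119} (1993), 365--372.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
Amer. Math. Soc., 2004.

\bibitem{LS} K. E. Lauter and K. E. Stange, \emph{The elliptic curve
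discrete logarithm problem and equivalent hard problems for elliptic
divisibility sequences}, in Selected Areas in Cryptography 2008, Lecture
Notes in Comput. Sci. 5381, Springer, 2009, 309--327.

\bibitem{Pe} M. Perret, \emph{Multiplicative character sums and Kummer
coverings}, Acta Arith. \textbf{59} (1991), 279--290.

\bibitem{vdPS} A. J. van der Poorten and C. S. Swart, \emph{Recurrence
relations for elliptic sequences: every Somos $4$ is a Somos $k$}, Bull.
London Math. Soc. \textbf{38} (2006), 546--554.

\bibitem{SS} I. E. Shparlinski and K. E. Stange, \emph{Character sums with
division polynomials}, Canad. Math. Bull. \textbf{55} (2012), 850--857;
arXiv:0912.5246.

\bibitem{Si} J. H. Silverman, \emph{$p$-adic properties of division
polynomials and elliptic divisibility sequences}, Math. Ann. \textbf{332}
(2005), 443--471.

\bibitem{AEC} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves},
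2nd ed., Springer, 2009.

\bibitem{Wa} M. Ward, \emph{Memoir on elliptic divisibility sequences},
Amer. J. Math. \textbf{70} (1948), 31--74.

\bibitem{We} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad.
Sci. U.S.A. \textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
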